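\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Aloc}{\mathsf A_{\mathrm{loc}}}
\newcommand{\Agl}{\mathsf A_{\mathrm{gl}}}
\newcommand{\Prt}{\operatorname{Pr}^{\mathrm{trop}}}
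\newcommand{\Prd}{\operatorname{Pr}^{\mathrm{div}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\title{Skeletons of Prym varieties of arbitrary covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the non-Archimedean skeleton of the Prym variety of every finite morphism of curves, with no assumption on the degree, the ramification or the characteristic. The skeleton is isogenous to the identity component of the kernel of the tropical norm map. We compute the kernel of this isogeny, which can be any finite abelian group. This extends a theorem of Len and Ulirsch, and corrects it for double covers with disconnected dilation locus. More generally, we find the skeleton of every abelian subvariety of the Jacobian that is cut out by the monodromy group. In residue characteristic zero, these skeletons are all determined by the decorated tropical Galois cover if and only if the group has no subgroup $(\Z/\ell)^2$.
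\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A finite morphism $\pi\colon Y\to X$ of curves splits $\Jac(Y)$, up to isogeny, into $\Jac(X)$ and a complement. The complement is the \emph{Prym variety} $\Pr(\pi)$, the reduced identity component of the kernel of $\Nm_\pi\colon\Jac(Y)\to\Jac(X)$. We give it the polarization induced from $\Jac(Y)$. This article describes how it degenerates.

Throughout, $K$ is an algebraically closed field, complete for a non-trivial non-Archimedean valuation $\val$, with residue field $k$. Both fields may have any characteristic. Curves are smooth, projective and connected unless stated otherwise. The Berkovich space of an abelian variety $A$ over $K$ retracts onto a tropical abelian variety $\Sigma(A)$, its \emph{skeleton}. Baker and Rabinoff \cite{BR} proved that $\Sigma(\Jac(Y))$ is the Jacobian of a skeleton $\Gamma_Y$ of $Y$.

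\subsection*{Tropical Prym varieties}
The morphism $\pi$ induces a harmonic morphism $\Gamma_Y\to\Gamma_X$. Put
\[
V=\ker\big(\pi_*\colon H_1(\Gamma_Y,\R)\to H_1(\Gamma_X,\R)\big),\qquad
\Prd(\pi)=V\big/\big(V\cap H_1(\Gamma_Y)\big).
\]
Thus $\Prd(\pi)$ is the identity component of the kernel of the tropical norm map. Jensen and Len \cite[Conjecture 6.3]{JL} conjectured that this construction gives the skeleton of $\Pr(\pi)$ for unramified double covers. Len and Ulirsch state this as \cite[Theorem A]{LU}, and state it for all finite morphisms in \cite[Theorem 2.7.1]{LU}. Their argument correctly identifies $V$, its integral structure and its inner product. However, it takes the period lattice of the identity component of a kernel to be the kernel of the map on period lattices \cite[Corollary 2.4.2]{LU}. In general the former only has finite index in the latter, and this already matters in genus two (Example \ref{ex_genus2}).

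We find the period lattice on the Galois closure. One may assume that $\pi$ is separable (Remark \ref{rem_insep}). Let $Z\to X$ be its Galois closure, with group $G$, and write $q\colon Z\to Y=Z/H$. Choose a $G$-stable skeleton $\Gamma$ of $Z$ with quotients $\Gamma_Y$ and $\Gamma_X$, and let $\rho\colon Z^{an}\to\Gamma$ be the retraction. Choose also a non-empty finite $G$-stable set $S\subset Z(K)$ containing every point with non-trivial stabilizer. We regard $z\in S$ as a leg attached at the vertex $\rho(z)$.

A \emph{flow} is a pair $(D,c)$, where $D\in\Z[S]$ and $c$ is an integral $1$-chain on $\Gamma$ with $\partial c=\rho_*D$. Flows form a finitely generated $G$-module $F$, and cycles are the flows with $D=0$. With $I\subset\Z[G]$ the augmentation ideal, we define
\[
\Prt(\pi)=V/L,\qquad L=H_1(\Gamma_Y)\cap q_*(IF),
\]
where the intersection is taken among flows on $\Gamma_Y$.

\subsection*{Skeletons of Prym varieties}

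\begin{maintheorem}\label{thm_A}
For every finite separable morphism $\pi\colon Y\to X$ of curves over $K$ there is a canonical isomorphism of polarized tropical abelian varieties
\[
\Prt(\pi)\xrightarrow{\ \sim\ }\Sigma\big(\Pr(\pi)\big).
\]
Under it, the Abel--Prym map tropicalizes to the tropical Abel--Prym map.
\end{maintheorem}

The difference between $\Prt(\pi)$ and $\Prd(\pi)$ can be read off from the stabilizers. Let $\Aloc$ be the abelian group generated by symbols $[v,g]$, where $v$ is a vertex of $\Gamma$ and $g\in G_v$, with the relations
\begin{enumerate}
\item $[v,gg']=[v,g]+[v,g']$, and $[av,aga^{-1}]=[v,g]$ for $a\in G$;
\item $[v,g]=[v',g]$ if $g$ fixes an edge joining $v$ and $v'$, and $[v,g]=0$ if $g$ fixes a leg at $v$;
\item $[v,g]=0$ if $g\in H$.
\end{enumerate}
Let $\Agl$ be the quotient of $G^{ab}$ by the images of $H$ and of the stabilizers of the legs.

\begin{maintheorem}\label{thm_B}
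The identity of $V$ induces an isogeny $\Prt(\pi)\to\Prd(\pi)$. Its kernel $\Delta$ fits into an exact sequence
\[
0\longrightarrow\Delta\longrightarrow\Aloc\xrightarrow{[v,g]\mapsto g}\Agl\longrightarrow H_1(\Gamma_X)/\pi_*H_1(\Gamma_Y)\longrightarrow0 .
\]
The two tropical abelian varieties are isomorphic if and only if $\Delta=0$.
\end{maintheorem}

Every finite abelian group occurs as $\Delta$ (Example \ref{ex_banana}). For double covers, tame or wild, the result reads as follows.

\begin{maincorollary}\label{cor_C}
Let $\pi$ be a separable double cover with involution $\iota$. Let $m$ be the number of connected components of the fixed locus of $\iota$ in $\Gamma_Y$ to which no ramification point retracts. If $\pi$ is ramified, then $\Delta\simeq(\Z/2)^m$. If $\pi$ is unramified, then $\Delta\simeq(\Z/2)^{\max(m-1,0)}$ and $L=(1-\iota)H_1(\Gamma_Y)$, and the polarization of $\Prt(\pi)$ is twice a principal one.
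\end{maincorollary}

So the isomorphism of \cite[Theorem A]{LU} exists exactly when the dilation locus is empty or connected. For every unramified double cover, the skeleton is the \emph{continuous} Prym variety of R\"ohrle and Zakharov \cite{RZ}.

\subsection*{Other factors of the Jacobian}
Now let $G$ be any finite group acting faithfully on a curve $Z$, let $H$ be any subgroup, and keep the notation above. Let $\fa\subseteq\Z[G]$ be a right ideal that contains $h-1$ for all $h\in H$ and for which $\Z[G]/\fa$ is torsion-free. It defines an abelian subvariety
\[
P_\fa=q_*\big(\fa\cdot\Jac(Z)\big)\subseteq\Jac(Y).
\]
The Prym variety is $P_I$. Other examples are the isotypic components of $\Jac(Y)$ and the images of all Hecke correspondences in $\Z[H\backslash G/H]$, including the Prym--Tyurin varieties constructed in that way.

For general $\fa$ one more invariant is needed. By Tsen's theorem, a generator of the group of $|G|$-th roots of unity can be written as $\prod_{g}g(f_g)/f_g$ with $f_g\in K(Z)^*$. The slopes of the functions $\val f_g$ define an element
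\[
s\in H_1(G,F)=\ker\big(I\otimes_GF\to F\big)
\]
of a finite group, which we call the \emph{Schur class} (Definition \ref{def_schur}). Let $F_\fa\subseteq F$ be the group of flows whose class in $F/\fa F=(\Z[G]/\fa)\otimes_GF$ equals $(u\otimes1)(s)$ for some $u\in\Hom_G(I,\Z[G]/\fa)$.

\begin{maintheorem}\label{thm_D}
The skeleton of $P_\fa$ is canonically isomorphic to
\[
q_*\big(\fa H_1(\Gamma,\R)\big)\Big/\big(H_1(\Gamma_Y)\cap q_*F_\fa\big),
\]
with the integral structure and the polarization induced from $\Jac(\Gamma_Y)$. The isomorphism is compatible with the Abel--Prym maps.
\end{maintheorem}

Our last theorem shows that neither the Galois closure nor the Schur class can be left out. Suppose that $k$ has characteristic zero. The \emph{decorated tropical $G$-cover} of $Z$ consists of $(\Gamma,S)$ with its $G$-action, the genera of the vertices, and the local monodromy characters of the edges and legs (Section \ref{sec_edges}).

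\begin{maintheorem}\label{thm_E}
Suppose that $k$ has characteristic zero.
\begin{enumerate}
\item[(i)] For every $d\geq3$ there are two unramified covers of degree $d$ that induce the same harmonic morphism of vertex-weighted metric graphs, but whose Prym varieties have non-isomorphic skeletons.
\item[(ii)] Let $G$ be a finite group. The skeletons $\Sigma(P_\fa)$ are determined by the decorated tropical $G$-cover, for all $Z$, $H$ and $\fa$, if and only if $G$ contains no subgroup $(\Z/\ell)^2$ with $\ell$ prime.
\end{enumerate}
\end{maintheorem}

\subsection*{Further remarks and related work}
The proofs rest on a presentation of the Raynaud extension of a Jacobian as flows modulo rational functions (Proposition \ref{prop_presentation}), which we derive from \cite{BR}. The rational functions are then controlled by Galois cohomology, in the manner of the Tate--Nakayama theorem. This is why wild ramification causes no difficulty. The Schur class is named after the invariant in $H_2(G,\Z)$ of an unramified cover of surfaces, see for instance \cite{DT}.

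For admissible double covers, the lattice $(1-\iota)H_1$ already appears in work of Alexeev, Birkenhake and Hulek \cite{ABH} and of Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CGHL}. The tame unramified case of Corollary \ref{cor_C} should be regarded as implicit there. Ghosh and Zakharov \cite{GZ} observed that $\Prd$ is discontinuous in families. R\"ohrle and Zakharov \cite{RZ} then introduced the continuous Prym variety of a double cover of graphs, together with its isogeny of degree $2^{m-1}$ to $\Prd$; see also \cite{Cap}. Mohajer \cite{Moh} studies $\Prd$ for cyclic covers of graphs. The failure of exactness for period lattices is also behind the examples of Papikian and Rabinoff \cite{PR}.

The Brill--Noether bound \cite[Theorem B]{LU} uses only topological covers of graphs. For these $\Aloc=0$, so that bound is not affected by the correction. It has since been improved, for instance in \cite{CLRW,Jen}, and we do not discuss it here.

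\section{Flows and the tropical Prym variety}

This section is combinatorial. Homology has integer coefficients unless others are shown.

\subsection{Tropical abelian varieties}\label{sec_tav}
We record a polarized tropical abelian variety, in the sense of \cite[Section 1.1]{LU}, as a triple $(V,N,L)$. Here $V$ is a Euclidean vector space and $N,L\subset V$ are full lattices with $\langle N,L\rangle\subseteq\Z$. The underlying torus is $V/L$, its integral structure is $N$, and the polarization is the inclusion of $L$ in the dual lattice $N^\vee$. The dual torus is $V/N^\vee$. The polarization is $e$ times a principal one if and only if $L=eN^\vee$.

We write $\vol(V,N,L)$ for the covolume of $L$ in the measure that gives $N$ covolume one. It depends only on the torus with its integral structure.

On the real $1$-chains of a connected metric graph $\Gamma$ we use the inner product in which distinct edges are orthogonal and $\langle e,e\rangle$ is the length of $e$. Then
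\[
\Jac(\Gamma)=\big(H_1(\Gamma,\R),\,H_1(\Gamma)^\vee,\,H_1(\Gamma)\big).
\]
For a finite harmonic morphism, the pushforward of chains is adjoint to the pullback, and both preserve integral cycles. So the pushforward respects both lattices. In particular, kernels and sums of images of such maps meet both lattices in full rank.

For such a subspace $V\subseteq H_1(\Gamma,\R)$, the \emph{induced} integral structure is $N=V\cap H_1(\Gamma)^\vee$. Since $N$ is primitive in $H_1(\Gamma)^\vee$, we have $N^\vee=\pr_VH_1(\Gamma)$, where $\pr_V$ is the orthogonal projection. The \emph{tropical Abel--Prym map} $\Gamma\to V/N^\vee$ is the Abel--Jacobi map followed by $\pr_V$.

\subsection{Tropical Galois covers}
A \emph{tropical $G$-cover} is a connected metric graph $\Gamma$ with an isometric action of $G$, together with a non-empty finite $G$-set $S$ of legs and an equivariant map $\rho$ from $S$ to the vertices. The action need not be faithful. After subdividing, we assume that it preserves an orientation of the edges. For a subgroup $H$, the image in $\Gamma/H$ of an edge $e$ is given $|H_e|$ times the length of $e$. We obtain finite harmonic morphisms
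\[
\Gamma\xrightarrow{\ q\ }\Gamma_Y=\Gamma/H\xrightarrow{\ \pi\ }\Gamma_X=\Gamma/G .
\]

Let $C_1$ be the free abelian group on the legs and edges, and $C_0$ the free abelian group on the vertices. The flows form the kernel of the surjection $C_1\to C_0$, $(D,c)\mapsto\rho_*D-\partial c$. Thus there are exact sequences of $G$-modules
\begin{gather}
0\to F\to C_1\to C_0\to0,\label{eq_FC}\\
0\to H_1(\Gamma)\to F\to\Z[S]_0\to0,\label{eq_HF}
\end{gather}
where $\Z[S]_0$ is the subgroup of degree zero. We write $F_Y$ and $F_X$ for the flows on $(\Gamma_Y,S/H)$ and $(\Gamma_X,S/G)$. The definitions of $V$, $L$, $\Aloc$ and $\Agl$ in the introduction make sense for every tropical $G$-cover. Both $\Prt(\pi)$ and $\Prd(\pi)$ carry the induced integral structure $N$.

\subsection{Comparison with the kernel of the norm map}

\begin{lemma}\label{lem_Aloc}
There is a natural exact sequence $0\to\Aloc\to F_Y/q_*(IF)\xrightarrow{\pi_*}F_X\to0$.
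\end{lemma}

\begin{proof}
For a $G$-set $\Omega$, Shapiro's lemma identifies $H_1(G,\Z[\Omega])$ with the sum of the groups $G_x^{ab}$ over a set of orbit representatives. Equivalently, it is generated by symbols $[x,g]$ with $g\in G_x$, subject to the relations (1). Equivariant maps act on the first entry of a symbol, and corestriction from a subgroup sends $[x,h]$ to $[x,h]$.

The $G$-coinvariants of $C_1\to C_0$ form the corresponding complex for $\Gamma_X$, whose kernel is $F_X$. So the homology sequence of \eqref{eq_FC} gives an exact sequence
\[
H_1(G,C_1)\to H_1(G,C_0)\to F/IF\to F_X\to0 .
\]
The cokernel of the first map is presented by the relations (1) and (2). The same sequence for $H$ shows that $F_Y$ is the quotient of the $H$-coinvariants of $F$ by the image of $H_1(H,C_0)$. Hence $F_Y/q_*(IF)$ is the quotient of $F/IF$ by the image of $H_1(H,C_0)$. Passing to this quotient imposes the relations (3).
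\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
Apply Lemma \ref{lem_Aloc} also to the graph with one vertex, no edges, and the legs $S$. Its flows are $\Z[S]_0$, and its group $\Aloc$ is $\Agl$. Contracting $\Gamma$ to this graph induces $(D,c)\mapsto D$ on flows and $[v,g]\mapsto g$ on symbols.

The group $IF$ surjects onto $I\Z[S]_0$. So \eqref{eq_HF} gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&H_1(\Gamma_Y)/L&\to&F_Y/q_*(IF)&\to&\Z[S/H]_0/q_*(I\Z[S]_0)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H_1(\Gamma_X)&\to&F_X&\to&\Z[S/G]_0&\to&0 .
\end{array}
\]
The left vertical map has kernel $\Delta=(V\cap H_1(\Gamma_Y))/L$. The other two are surjective, with kernels $\Aloc$ and $\Agl$. The snake lemma gives the exact sequence.

Since $\Aloc$ is finite, $L$ is a full lattice in $V$. Finally $\vol\Prt(\pi)=|\Delta|\cdot\vol\Prd(\pi)$, which proves the last assertion.
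\end{proof}

The next formula extends the volume computations of \cite{LZ,GZ,Moh} to all covers.

\begin{corollary}\label{cor_volume}
Let $\Psi$ be the torsion subgroup of $H_1(\Gamma_Y)/\pi^*H_1(\Gamma_X)$. Then
\[
\vol\Prt(\pi)=\frac{|\Aloc|\,|\Psi|}{|\Agl|}\cdot\frac{\vol\Jac(\Gamma_Y)}{\vol\Jac(\Gamma_X)} .
\]
\end{corollary}

\begin{proof}
Let $r$ be the index of $\pi_*H_1(\Gamma_Y)$ in $H_1(\Gamma_X)$. By adjunction, the index of $\pi_*(H_1(\Gamma_Y)^\vee)$ in $H_1(\Gamma_X)^\vee$ is $|\Psi|$. Covolumes are multiplicative in exact sequences, so
\[
\vol\Jac(\Gamma_Y)=\vol\Prd(\pi)\cdot\vol\Jac(\Gamma_X)\cdot r/|\Psi| .
\]
By Theorem \ref{thm_B} we have $|\Delta|/r=|\Aloc|/|\Agl|$, and the formula follows.
\end{proof}

\section{The skeleton of $P_\fa$ -- Proof of Theorems \ref{thm_A} and \ref{thm_D}}

\subsection{Uniformization}\label{sec_unif}
We use the following facts from \cite{BL}; see also \cite[Section 4]{BR}. For an abelian variety $A$ over $K$ we have $A^{an}=E_A^{an}/L_A$. Here $E_A$ is an extension of an abelian variety with good reduction by a torus $T_A$, and $L_A\subset E_A(K)$ is a discrete free abelian group. Let $N_A$ be the cocharacter lattice of $T_A$ and put $V_A=N_A\otimes\R$. The tropicalization map $E_A^{an}\to V_A$ is a homomorphism on $K$-points and embeds $L_A$ as a full lattice. It induces the retraction onto $\Sigma(A)=V_A/L_A$.

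Homomorphisms of abelian varieties lift uniquely to the groups $E_A$, and all these constructions are additive functors. They are compatible with duality: $L_{A^\vee}=\Hom(N_A,\Z)$ and $N_{A^\vee}=\Hom(L_A,\Z)$. A polarization of $A$ therefore makes $(V_A,N_A,L_A)$ a polarized tropical abelian variety, and restricting a polarization restricts the inner product. The group $E_A(K)$ is divisible, because $E_A$ is semiabelian.

\begin{lemma}\label{lem_sub}
Let $i\colon P\hookrightarrow A$ be an abelian subvariety. Then $E_P\to E_A$ and $V_P\to V_A$ are injective, and
\[
N_P=V_P\cap N_A,\qquad L_P=E_P(K)\cap L_A .
\]
If $P$ is the image of a homomorphism $A'\to A$, then $E_P(K)$ and $V_P$ are the images of $E_{A'}(K)$ and $V_{A'}$.
\end{lemma}

\begin{proof}
By Poincar\'e reducibility, $i$ has a left inverse up to a non-zero integer multiple. So $V_P\to V_A$ and $L_P\to L_A$ are injective. Since $i$ is a closed immersion, the preimage of $L_A$ in $E_P^{an}$ is the discrete reduced group $L_P$. Hence $E_P\to E_A$ has trivial scheme-theoretic kernel, and $L_P=E_P(K)\cap L_A$. In particular $T_P\to T_A$ is a closed immersion, which means that $N_P$ is primitive in $N_A$.

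A surjection $A'\to P$ has a right inverse up to a non-zero integer multiple. As $E_P(K)$ and $V_P$ are divisible, the last assertion follows.
\end{proof}

\subsection{Skeletons of covers}
By the simultaneous semistable reduction theorem \cite[Theorem A]{ABBR}, the curve $X=Z/G$ has arbitrarily large skeletons $\Gamma_X$ whose preimage $\Gamma\subset Z^{an}$ is a skeleton. Take one that contains the image of a skeleton of $Y$. Its preimage $\Gamma_Y=q(\Gamma)$ in $Y^{an}$ is a connected finite graph containing a skeleton, so it is a skeleton as well.

The maps between these graphs are finite harmonic morphisms and commute with the retractions. The dilation factor of an edge under a Galois quotient is the local degree, which is the order of its stabilizer. After adding $\rho(S)$ to the vertices, $(\Gamma,S)$ is therefore a tropical $G$-cover with quotients $\Gamma_Y$ and $\Gamma_X$.

\begin{remark}\label{rem_insep}
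Since $K$ is perfect, any finite morphism factors as $Y\to X'\to X$, with the first map separable and the second purely inseparable. The norm map of the second is an isogeny. So $Y\to X$ and $Y\to X'$ have the same Prym variety.
\end{remark}

\subsection{Flows and the Raynaud extension}
Let $C$ be a curve with skeleton $\Gamma_C$, and put $E_C=E_{\Jac(C)}(K)$. Let $\cF(C)$ be the group of pairs $(D,c)$, where $D\in\Div^0(C)$ and $c$ is an integral $1$-chain on some subdivision of $\Gamma_C$ with $\partial c=\rho_*D$. Write $\pr$ for the orthogonal projection from chains to $H_1(\Gamma_C,\R)$.

By \cite[Theorem 1.3]{BR}, there is a canonical isomorphism $\Sigma(\Jac(C))\simeq\Jac(\Gamma_C)$ of principally polarized tropical abelian varieties that commutes with the Abel--Jacobi maps. In particular, for $(D,c)\in\cF(C)$ the point $[D]$ retracts to the class of $\pr(c)$.

Put $\cM(C)=K(C)^*/K^*$. For $f\in\cM(C)$, let $c_f$ be the chain whose coefficient on an oriented segment is the slope of $\val f$. The slope formula \cite[Theorem 5.15]{BPR} gives $\partial c_f=\rho_*\dv f$. We set $\sigma(f)=(\dv f,c_f)$.

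\begin{proposition}\label{prop_presentation}
There is an exact sequence
\[
0\to\cM(C)\xrightarrow{\ \sigma\ }\cF(C)\xrightarrow{\ \varepsilon\ }E_C\to0
\]
in which $\varepsilon$ identifies $H_1(\Gamma_C)$ with the period lattice. Let $q\colon C'\to C$ be a finite morphism with $q^{-1}(\Gamma_C)=\Gamma_{C'}$. Then $q_*\sigma(f)=\sigma(\Nm_qf)$, and $q_*$ induces on $E_{C'}$ the lift of the norm map of Jacobians.
\end{proposition}

\begin{proof}
The group $E_C$ is the fibre product of $\Jac(C)(K)$ and $H_1(\Gamma_C,\R)$ over $\Jac(\Gamma_C)$, because both are extensions of $\Jac(C)(K)$ by $H_1(\Gamma_C)$. So we may define $\varepsilon(D,c)=([D],\pr c)$. This map is the identity on $H_1(\Gamma_C)$, and its composition with $E_C\to\Jac(C)(K)$ is onto. Hence it is surjective.

The chain $c_f$ is orthogonal to every cycle $\gamma$, since $\langle c_f,\gamma\rangle$ is the total change of $\val f$ along $\gamma$. So $\varepsilon\sigma=0$. Conversely, suppose that $\varepsilon(D,c)=0$, and write $D=\dv f$. Then $c-c_f$ is a cycle orthogonal to all cycles, so $c=c_f$. This proves exactness.

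The element $q_*\sigma(f)$ has divisor $\dv\Nm_qf$, and $\langle q_*c_f,\gamma\rangle=\langle c_f,q^*\gamma\rangle=0$ for every cycle $\gamma$. So it equals $\sigma(\Nm_qf)$. Thus $q_*$ induces a homomorphism $E_{C'}\to E_C$ that covers the norm map. It differs from the lift of the norm map by a homomorphism from the divisible group $E_{C'}$ to the lattice $H_1(\Gamma_C)$, and such a homomorphism is zero.
\end{proof}

\subsection{The Schur class}
Write $\cM=\cM(Z)$ and $\cF=\cF(Z)$. By Tsen's theorem and Hilbert's Theorem 90, the $G$-module $K(Z)^*$ is cohomologically trivial \cite[X.7, Proposition 11]{Ser}. In particular $\Nm_q\colon K(Z)^*\to K(Y)^*$ is surjective. Moreover $H_1(G,K(Z)^*)=0$, and $I\cdot K(Z)^*$ is the kernel of the norm to $K(X)^*$. Hence the connecting homomorphism is an isomorphism
\begin{equation}\label{eq_roots}
H_1(G,\cM)\xrightarrow{\ \sim\ }\mu_{|G|}(K),\qquad\sum_g(g-1)\otimes f_g\longmapsto\prod_g\frac{g(f_g)}{f_g}.
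\end{equation}
Fix generators $\zeta_n$ of the groups $\mu_n(K)$ with $\zeta_{mn}^m=\zeta_n$. Let $\tilde s\in H_1(G,\cM)\subseteq I\otimes_G\cM$ correspond to $\zeta_{|G|}$.

The definition of $\tilde s$ and the next lemma do not use the valuation. They hold over any algebraically closed field.

\begin{lemma}\label{lem_torsion}
Let $\fa$ be a right ideal such that $\Z[G]/\fa$ is torsion-free. Let $f\in\cM$ satisfy $\dv f\in\fa\Div(Z)$. Then the class of $f$ in $\cM/\fa\cM$ is $(u\otimes1)(\tilde s)$ for some $u\in\Hom_G(I,\Z[G]/\fa)$.
\end{lemma}

\begin{proof}
Since $\QQ[G]$ is semisimple, $\cM\otimes\QQ$ is a direct summand of $\Div(Z)\otimes\QQ$. So the class of $f$ is torsion. We show that, for every right $\Z[G]$-lattice $Q$, each torsion element of $Q\otimes_G\cM$ has the form $(u\otimes1)(\tilde s)$ with $u\in\Hom_G(I,Q)$.

Regard $Q$ as a left module through $g\mapsto g^{-1}$. As $Q\otimes\cM$ is torsion-free, the torsion subgroup of its coinvariants is the Tate cohomology group $\widehat H^{-1}(G,Q\otimes\cM)$. Let $p$ be the characteristic exponent of $K$, and fix an isomorphism between the group $\mu$ of roots of unity in $K$ and $\QQ/\Z[1/p]$. There are isomorphisms, natural in $Q$,
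\[
\widehat H^{-1}(G,Q\otimes\cM)\simeq\widehat H^0(G,Q\otimes K^*)\simeq\widehat H^0(G,Q\otimes\mu)\simeq H^1(G,Q)\otimes\Z[1/p].
\]
The first holds because $Q\otimes K(Z)^*$ is cohomologically trivial \cite[IX.5, Theorem 9]{Ser}. The other two hold because $K^*/\mu$ and $\QQ$ are uniquely divisible. Since $H^1(G,Q)$ is finite, we obtain a natural surjection from it onto the torsion subgroup of $Q\otimes_G\cM$.

Every class in $H^1(G,Q)=\operatorname{Ext}^1_G(\Z,Q)$ is the pushout of $0\to I\to\Z[G]\to\Z\to0$ along some $u\colon I\to Q$. By naturality, every torsion element of $Q\otimes_G\cM$ is the image, under some $u\otimes1$, of a torsion element of $I\otimes_G\cM$. The latter maps to zero in the torsion-free group $\cM$, so it lies in $H_1(G,\cM)=\Z\tilde s$. Replacing $u$ by a multiple completes the proof.
\end{proof}

The map $\cF\to\Div(Z\setminus S)$ that keeps the part of $D$ outside $S$ is surjective, because $S\neq\emptyset$. Its kernel is $F$. Its target is a free $\Z[G]$-module, because $G$ acts freely outside $S$. We may therefore write
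\begin{equation}\label{eq_split}
\cF=F\oplus\Phi,\qquad\Phi\simeq\Div(Z\setminus S).
\end{equation}
In particular, the inclusion induces an isomorphism $H_1(G,F)\simeq H_1(G,\cF)$.

\begin{definition}\label{def_schur}
The \emph{Schur class} of $Z$ is $s=\sigma_*(\tilde s)\in H_1(G,\cF)=H_1(G,F)$.
\end{definition}

Another choice of $\zeta_{|G|}$ replaces $s$ by a generator of the same cyclic group, and leaves $F_\fa$ unchanged. If $G$ is a $p$-group and $K$ has characteristic $p$, then $s=0$.

\subsection{The period lattice}
For an abelian subvariety $i\colon P\hookrightarrow\Jac(Y)$ and a base point $y_0\in Y(K)$, the \emph{Abel--Prym map} is $Y\to P^\vee$, $y\mapsto i^\vee([y-y_0])$. When the polarization of $P$ is a multiple of a principal one, we may identify $P^\vee$ with $P$, as in \cite{LU}.

\begin{proof}[Proof of Theorem \ref{thm_D}]
Let $a_1,\dots,a_r$ be a $\Z$-basis of $\fa$. Then $P=P_\fa$ is the image of the homomorphism $\Jac(Z)^r\to\Jac(Y)$ given by $(x_j)\mapsto\sum q_*(a_jx_j)$. By Lemma \ref{lem_sub} and Proposition \ref{prop_presentation},
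\[
V_P=q_*\big(\fa H_1(\Gamma,\R)\big),\qquad N_P=V_P\cap H_1(\Gamma_Y)^\vee,\qquad E_P(K)=\varepsilon\big(q_*(\fa\cF)\big),
\]
and the inner product is the restricted one. The same two results show that a cycle $\gamma\in H_1(\Gamma_Y)$ lies in $L_P$ if and only if $\gamma\in q_*(\fa\cF)+\sigma(\cM(Y))$. As $\Nm_q$ is surjective on rational functions, this means that
\begin{equation}\label{eq_criterion}
\gamma=q_*\big(\varphi+\sigma(f)\big)\quad\text{for some }\varphi\in\fa\cF\text{ and }f\in\cM .
\end{equation}

By the definition of $s$ we have $F_\fa\subseteq\fa\cF+\sigma(\cM)$. Hence $H_1(\Gamma_Y)\cap q_*F_\fa\subseteq L_P$.

Conversely, suppose that \eqref{eq_criterion} holds, and let $I_H$ be the augmentation ideal of $H$. The divisor of $\gamma$ is zero. So the divisor of $\varphi+\sigma(f)$ lies in
\[
\ker\big(q_*\colon\Div(Z)\to\Div(Y)\big)=I_H\Div(Z)\subseteq\fa\Div(Z).
\]
Thus $\dv f\in\fa\Div(Z)$. By Lemma \ref{lem_torsion}, the class of $\varphi+\sigma(f)$ in $\cF/\fa\cF$ is $(u\otimes1)(s)$ for some $u$, and this class lies in the summand $F/\fa F$. Using \eqref{eq_split}, we can therefore write $\varphi+\sigma(f)=\psi+\psi'$ with $\psi\in F_\fa$ and $\psi'\in\Phi$. The image of $\psi'$ in $\Div(Z\setminus S)$ pushes forward to zero on $Y$, again because the divisor of $\gamma$ is zero. So $\psi'\in I_H\Phi$ and $q_*\psi'=0$. Hence $\gamma=q_*\psi$, and we have shown that $L_P=H_1(\Gamma_Y)\cap q_*F_\fa$.

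By compatibility with duality, $\Sigma(P^\vee)=V_P/N_P^\vee$, and $i^\vee$ tropicalizes to the adjoint of the inclusion of $V_P$. This adjoint is $\pr_{V_P}$. The Abel--Jacobi map tropicalizes to the tropical one by \cite[Theorem 1.3]{BR}, so the same is true of the Abel--Prym map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Take $\fa=I$. Clearly $P_I\subseteq\ker\Nm_\pi$. Let $y$ be a point of $\ker\Nm_\pi$, and write $y=q_*z$. Then $\sum_ggz=(\pi q)^*(\pi q)_*z=0$, so $|G|\,y=q_*\sum_g(1-g)z$ lies in $P_I$. Thus $P_I$ has finite index in the kernel, and $P_I=\Pr(\pi)$.

The real homology groups of $\Gamma_Y$ and $\Gamma_X$ are the coinvariants of $H_1(\Gamma,\R)$ under $H$ and $G$. So $q_*(IH_1(\Gamma,\R))=V$. Finally
\[
\Hom_G(I,\Z[G]/I)=\Hom(I/I^2,\Z)=\Hom(G^{ab},\Z)=0,
\]
so $F_I=IF$, whatever the Schur class is. Now apply Theorem \ref{thm_D}.
\end{proof}

\begin{remark}
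Suppose that $P_\fa$ descends to a complete discretely valued subfield with value group $\Z$, and has semistable reduction there. The geometric component group of its N\'eron model is then $N_P/L_P$ \cite[IX.11.5]{SGA7}. So Theorem \ref{thm_D} computes this group, and Corollary \ref{cor_volume} gives its order for $\Pr(\pi)$.
\end{remark}

\section{Double covers and examples}

\subsection{Double covers}

\begin{proof}[Proof of Corollary \ref{cor_C}]
Here $G=\langle\iota\rangle$ and $H=1$. By the relations (1) and (2), each component of the fixed locus without a fixed leg contributes one summand $\Z/2$ to $\Aloc$, and the other components contribute nothing. The group $\Agl$ is zero if $\pi$ is ramified. Otherwise it is $\Z/2$, and $\Aloc\to\Agl$ is the sum map. Theorem \ref{thm_B} now gives $\Delta$.

Suppose that $\pi$ is unramified, so that $G$ acts freely on $S$. Let $\varphi$ be a flow such that $(1-\iota)\varphi$ is a cycle. The divisor of $\varphi$ is invariant, so it equals $(1+\iota)D'$ with $D'\in\Z[S]_0$. Lift $D'$ to a flow $\varphi'$. Then $\varphi-(1+\iota)\varphi'$ is a cycle with the same image under $1-\iota$ as $\varphi$. Hence $L=(1-\iota)H_1(\Gamma_Y)$. Since $\pr_V=(1-\iota)/2$, this says that $L=2N^\vee$.
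\end{proof}

The following example can be checked without our theorems.

\begin{example}\label{ex_genus2}
Suppose that $k$ has characteristic different from $2$. Let $\val t=1$, and let $a_1,a_2,a_3$ be units with distinct reductions. Put $f_j=(x-t^2a_j)(x-a_j)$. Let $X$ be the genus two curve $y^2=f_1f_2f_3$, and let $Y$ be the unramified double cover obtained by adjoining $\sqrt{f_3}$.

The graph $\Gamma_X$ is a segment of length $1$ joining two vertices of genus one. The cover is connected over both vertices and split over the edge, so $\Gamma_Y$ is a circle of length $2$. Thus $\Prd(\pi)=\R/2\Z$. On the other hand, $\Pr(\pi)$ is the Jacobian of $w^2=f_1f_2$ by \cite[Section 7]{Mum}. A cross-ratio of the four branch points has valuation $2$, so the $j$-invariant has valuation $-4$. The skeleton is therefore $\R/4\Z$, in agreement with Corollary \ref{cor_C} for $m=2$.
\end{example}

\subsection{Smoothing covers of nodal curves}\label{sec_smoothing}
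From now on $k$ has characteristic zero. Fix an embedding $k((t))\subset K$ with $\val t>0$ that induces the identity on residue fields.

Let $Z_0$ be a connected projective nodal curve over $k$ with a free action of $G$. The nodal curve $Z_0/G$ has a smoothing over $k[[t]]$ with regular total space. The \'etale cover $Z_0\to Z_0/G$ extends over this smoothing \cite[X.2.1]{SGA1}. We obtain a curve $Z$ over $K$ with a free $G$-action. For $\Gamma$ we may take the dual graph of $Z_0$, with all edges of length $\val t$. For $S$ we take one orbit of points that reduce to smooth points.

\begin{example}\label{ex_banana}
Let $C$ be a curve over $k$ with a free $G$-action; such curves exist for every $G$. Form $Z_0$ by gluing two copies of $C$ along one orbit. Then $\Gamma$ has two $G$-fixed vertices, joined by a free orbit of edges. Hence $\Aloc=\Agl\oplus\Agl$, and
\[
\Delta\simeq\Agl=\coker(H\to G^{ab}).
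\]
For $G$ abelian and $H=1$ we get $\Delta\simeq G$.
\end{example}

\section{Proof of Theorem \ref{thm_E}}

\subsection{The harmonic morphism does not suffice}

\begin{proof}[Proof of Theorem \ref{thm_E}(i)]
In Example \ref{ex_banana}, take $(G,H)=(\Z/d,1)$ and $(G,H)=(S_d,S_{d-1})$. Both groups are generated by two elements, so we can arrange that $C/G$ has genus two. In both cases $\Gamma_Y$ consists of two vertices of genus $d+1$ joined by $d$ undilated edges, and it lies over a segment with two vertices of genus two. The group $\Delta$ is $\Z/d$ in the first case. It is trivial in the second, because $S_{d-1}$ contains a transposition. So the volumes of the two skeletons differ by the factor $d$.
\end{proof}

\subsection{Local components of the Schur class}\label{sec_edges}
Let $Z_v$ be the residual curve at a vertex $v$ of $\Gamma$. The group $G_v$ acts faithfully on it, because $k$ has characteristic zero and the value group is divisible. An edge $e$ that starts at $v$ corresponds to a point $x_e\in Z_v$. Its \emph{local monodromy character} $\chi_e\colon G_e\to k^*$ is the action on the cotangent line at $x_e$. For a leg $e\in S$ we use the cotangent line of $Z$ at that point instead. These characters are injective. We identify the roots of unity in $K$ with those in $k$.

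By Shapiro's lemma, the image of $s$ in $H_1(G,C_1)$ is a collection of elements $s_e\in G_e$, one for each orbit of edges or legs.

\begin{lemma}\label{lem_edge}
We have $\chi_e(s_e)=\zeta_{|G_e|}$.
\end{lemma}

\begin{proof}
The element $s_e$ is obtained by applying the transfer to $G_e$ and then taking the coefficient of $e$. Under \eqref{eq_roots}, the transfer raises a root of unity to the power $[G:G_e]$. So it takes the Schur class for $G$ to the Schur class for $G_e$, and we may assume that $G=G_e$.

Write $\zeta_{|G|}=\prod g(f_g)/f_g$. Let $m_g$ be the initial slope of $\val f_g$ along $e$, or the order of $f_g$ at $e$ if $e$ is a leg. Then $s_e=\prod g^{m_g}$. For a leg, $g(f_g)/f_g$ has the value $\chi_e(g)^{m_g}$ at $e$. For an edge, scale each $f_g$ to have valuation zero at $v$. Its reduction has order $m_g$ at $x_e$ by the slope formula, so the reduction of $g(f_g)/f_g$ has the value $\chi_e(g)^{m_g}$ at $x_e$. In both cases the claim follows by multiplying over $g$.
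\end{proof}

For a curve $C$ over $k$ with a faithful action of $G$, let $s(C)\in H_1(G,\Div^0(C))$ be the image of its class $\tilde s$ under $\dv$. For a vertex $v$ of $\Gamma$, put
\[
\delta_v(D,c)=\sum_{e\text{ leaving }v}c(e)\,[x_e]+\sum_{\rho(z)=v}D(z)\,[\bar z]\ \in\Div(Z_v).
\]
Here every edge at $v$ is oriented away from $v$, the number $c(e)$ is the coefficient of $c$ near $v$, and $\bar z$ is the reduction of $z$. The degree of $\delta_v(D,c)$ is the coefficient of $v$ in $\rho_*D-\partial c$. So $\delta_v$ maps $\cF$ to $\Div^0(Z_v)$, and it maps the sequence \eqref{eq_FC} to $0\to\Div^0(Z_v)\to\Div(Z_v)\to\Z\to0$.

\begin{lemma}\label{lem_vertex}
If $G$ fixes $v$, then $(\delta_v)_*(s)=s(Z_v)$.
\end{lemma}

\begin{proof}
Scale the $f_g$ to have valuation zero at $v$. The identity $\zeta_{|G|}=\prod g(f_g)/f_g$ reduces to the same identity for the reductions $\bar f_g\in k(Z_v)^*$. By the slope formula, $\delta_v(\sigma(f_g))=\dv\bar f_g$.
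\end{proof}

\subsection{Covers with group $(\Z/\ell)^2$}
Let $U=\langle a,b\rangle\simeq(\Z/\ell)^2$, with augmentation ideal $I_U$. Put
\[
\beta=(1+b+\dots+b^{\ell-1})(a-1),\qquad\fb=\beta\,\Z[U].
\]
As an abelian group, $\fb$ is a tensor product of direct summands of $\Z[\langle b\rangle]$ and $\Z[\langle a\rangle]$. So $\Z[U]/\fb$ is torsion-free. If $U$ acts freely on a curve $C$ over $k$, then $\Div(C)$ is a free $\Z[U]$-module, and therefore
\[
s(C)\in H_1(U,\Div^0(C))\simeq H_2(U,\Z)\simeq\Z/\ell .
\]

\begin{lemma}\label{lem_Cd}
There are $\tau\in H_2(U,\Z)$ and $u\in\Hom_U(I_U,\Z[U]/\fb)$ with the following property. For every $d\geq2$ there is a curve $C_d$ over $k$ with a free $U$-action and quotient of genus two such that $s(C_d)=d\tau$. If $\ell\nmid d$, then $(u\otimes1)(s(C_d))$ is non-zero in $\Div^0(C_d)/\fb\Div^0(C_d)$.
\end{lemma}

\begin{proof}
Let $U$ act on an elliptic curve $B$ through translations by the $\ell$-torsion points, and put $\tau=s(B)$. The divisor $\beta[0]$ has degree zero and sums to $\ell a=0$ in $B$, so it is principal. By Lemma \ref{lem_torsion}, its class in $\Div^0(B)/\fb\Div^0(B)$ is $(u\otimes1)(s(B))$ for some $u$.

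This class is non-zero. To see this, let $\omega\in\mathbb C$ be a primitive $\ell$-th root of unity. The ring homomorphism $\Z[U]\to\Z[\omega]$ with $a\mapsto\omega$ and $b\mapsto1$ does not kill $\beta$, so it kills the annihilator of $\beta$. Reducing modulo $1-\omega$ shows that every element of this annihilator has degree divisible by $\ell$. As $\Div(B)$ is free, every divisor killed by $\beta$ has degree divisible by $\ell$. Hence $\beta[0]\neq\beta D$ for all $D$ of degree zero.

By the Riemann existence theorem, there is a cover $X_d\to B/U$ of degree $d$ with two simple branch points and monodromy group $S_d$. For instance, take monodromy $(1\,2\cdots d)$ and $1$ along the two standard loops of the torus, and $(1\,2)$ at both branch points. The curve $X_d$ has genus two. The cover is ramified and has no intermediate covers, so $C_d=B\times_{B/U}X_d$ is connected.

We may compute $s(C_d)$ with functions $f_g$ pulled back from $B$. Therefore the pushforward $\Div^0(C_d)\to\Div^0(B)$ sends $s(C_d)$ to $d\cdot s(B)$. The pushforward preserves degrees, so it is compatible with the identifications with $H_2(U,\Z)$. Both assertions follow, the second because $(u\otimes1)(s(B))$ has order $\ell$.
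\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_E}(ii)]
Suppose first that $G$ contains no $(\Z/\ell)^2$. Then the Sylow subgroups of each $G_v$ are cyclic or generalized quaternion \cite[VI.9]{Bro}. These groups have trivial second homology, so $H_2(G_v,\Z)=0$ for all $v$. Hence $H_2(G,C_0)=0$, and \eqref{eq_FC} shows that $H_1(G,F)\to H_1(G,C_1)$ is injective. By Lemma \ref{lem_edge}, the decorated tropical $G$-cover determines $s$. By Theorem \ref{thm_D}, it determines every $\Sigma(P_\fa)$.

Now suppose that $U\subseteq G$. Let $(C',C'')$ be one of the pairs
\[
\text{(I)}\quad(C_\ell,C_\ell),\qquad\qquad\text{(II)}\quad(C_{\ell+1},C_{2\ell-1}).
\]
Choose points $x'_g\in C'$, for $g\in G$, in distinct $U$-orbits, and likewise $x''_g\in C''$. Form $Z_0$ from $(G\times^UC')\sqcup(G\times^UC'')$ by gluing $(h,x'_g)$ to $(hg,x''_g)$ for all $g,h\in G$. This nodal curve is connected and $G$ acts freely on it. Smooth it as in Section \ref{sec_smoothing}, with the legs on the copies of $C'$.

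In both cases $\Gamma$ has vertex set $G/U\sqcup G/U$, with an edge from $hU$ to $hgU$ for each pair $(h,g)$. All vertices have genus $\ell^2+1$, and all edges and legs have trivial stabilizers. So the two decorated tropical $G$-covers are the same.

Take $H=1$ and $\fa=\fb\,\Z[G]$. Then $P_\fa=\fb\cdot\Jac(Z)$, so we may compute its skeleton by applying Theorem \ref{thm_D} to the group $U$ and the ideal $\fb$. Let $s\in H_1(U,F)$ be the Schur class for $U$. The middle term of \eqref{eq_FC} is a free $\Z[U]$-module, and proper subgroups of $U$ are cyclic. Therefore
\[
H_1(U,F)\simeq H_2(U,C_0)=\bigoplus_{v\text{ fixed by }U}H_2(U,\Z).
\]
By Lemma \ref{lem_vertex}, the component of $s$ at $v$ is $s(Z_v)$. The map $(D,c)\mapsto D$ sends \eqref{eq_FC} to $0\to\Z[S]_0\to\Z[S]\to\Z\to0$. So the image of $s$ in $H_1(U,\Z[S]_0)\simeq H_2(U,\Z)$ is the sum of its components.

The fixed vertices are the two copies of each coset $gU$ with $g$ in the normalizer of $U$. Their components are $g_*s(C')$ and $g_*s(C'')$, where $g_*$ is induced by conjugation.

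In case (I) all components vanish. So $s=0$, and the period lattice is $H_1(\Gamma)\cap\fb F$.

In case (II) we have $s(C')+s(C'')=3\ell\tau=0$, so the components sum to zero. With $u$ as in Lemma \ref{lem_Cd}, the class $(u\otimes1)(s)\in F/\fb F$ therefore maps to zero in $\Z[S]_0/\fb\Z[S]_0$. By \eqref{eq_HF} it is represented by a cycle $\gamma$, and $\gamma$ lies in the period lattice by Theorem \ref{thm_D}. At the vertex $v$ given by the trivial coset in the first copy of $G/U$, the map $\delta_v$ sends this class to $(u\otimes1)(s(C_{\ell+1}))\neq0$. Hence $\gamma\notin\fb F$, and the period lattice strictly contains $H_1(\Gamma)\cap\fb F$.

The vector space and the integral structure are the same in both cases. So the two skeletons have different volumes and are not isomorphic.
\end{proof}

\begin{thebibliography}{CGHL}

\bibitem[ABBR]{ABBR} O. Amini, M. Baker, E. Brugall\'e, J. Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015).

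\bibitem[ABH]{ABH} V. Alexeev, Ch. Birkenhake, K. Hulek, \emph{Degenerations of Prym varieties}, J. Reine Angew. Math. 553 (2002).

\bibitem[BL]{BL} S. Bosch, W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).

\bibitem[BPR]{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).

\bibitem[BR]{BR} M. Baker, J. Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. (2015).

\bibitem[Bro]{Bro} K. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Cap]{Cap} G. Capobianco, \emph{Continuity of the tropical Prym--Torelli map}, arXiv:2608.21625.

\bibitem[CGHL]{CGHL} S. Casalaina-Martin, S. Grushevsky, K. Hulek, R. Laza, \emph{Extending the Prym map to toroidal compactifications of the moduli space of abelian varieties}, arXiv:1403.1938.

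\bibitem[CLRW]{CLRW} S. Creech, Y. Len, C. Ritter, D. Wu, \emph{Prym--Brill--Noether loci of special curves}, arXiv:1912.02863.

\bibitem[DT]{DT} N. Dunfield, W. Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006).

\bibitem[GZ]{GZ} A. Ghosh, D. Zakharov, \emph{The Prym variety of a dilated double cover of metric graphs}, arXiv:2303.03904.

\bibitem[Jen]{Jen} D. Jensen, \emph{Prym--Brill--Noether theory for general covers}, arXiv:2607.01173.

\bibitem[JL]{JL} D. Jensen, Y. Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. 24 (2018).

\bibitem[LU]{LU} Y. Len, M. Ulirsch, \emph{Skeletons of Prym varieties and Brill--Noether theory}, arXiv:1902.09410.

\bibitem[LZ]{LZ} Y. Len, D. Zakharov, \emph{Kirchhoff's theorem for Prym varieties}, arXiv:2012.15235.

\bibitem[Moh]{Moh} A. Mohajer, \emph{Tropical covers, tropical abelian varieties and Prym varieties}, arXiv:2604.01574.

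\bibitem[Mum]{Mum} D. Mumford, \emph{Prym varieties I}, in Contributions to analysis, Academic Press, 1974.

\bibitem[PR]{PR} M. Papikian, J. Rabinoff, \emph{Optimal quotients of Jacobians with toric reduction and component groups}, arXiv:1212.3574.

\bibitem[RZ]{RZ} F. R\"ohrle, D. Zakharov, \emph{The tropical $n$-gonal construction}, arXiv:2210.02267.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\end{thebibliography}

\end{document}
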